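\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\begin{document}

\title[First slopes and dimensions]{First slopes and dimensions of families of Artin-Schreier curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of Moreno and Moreno, the curve $y^p-y=f(x)$ has all Newton slopes $\geq 1/s$ when every exponent of $f$ has base $p$ digit sum $\leq s$. We prove that, in large degree, no linear system of polynomials with all slopes $\geq 1/s$ has larger dimension than this one. We also show that the locus of all polynomials with a given positive lower bound on the slopes has codimension at least proportional to the degree. In particular, supersingular hyperelliptic curves of genus $g$ in characteristic $2$ have at most $(5g-2)/7$ moduli.
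\end{abstract}
\maketitle

\section{Introduction}

Van der Geer and van der Vlugt \cite{GV} proved that in characteristic $2$ the hyperelliptic curves
\begin{equation}\label{gv}
y^2-y=\sum_{i=0}^{n+1}c_ix^{2^i+1}
\end{equation}
are supersingular. If $\mathcal{HS}_g$ denotes the locus of supersingular hyperelliptic curves of genus $g$ over $\overline{\mathbb F}_2$, this gives $\dim\mathcal{HS}_g\geq\log_2g$ when $g$ is a power of~$2$. In the other direction, Scholten and Zhu \cite{SZ1} proved that
\begin{equation}\label{sz}
\dim\mathcal{HS}_g\leq g-2\quad\text{for $g\geq3$,}
\end{equation}
with $g-3$ in place of $g-2$ when $g+2$ is a power of $2$. In \cite{SZ2} they computed $\dim\mathcal{HS}_g$ for $g\leq9$ and raised the problem of its behavior for larger $g$. This article is concerned with the general form of that problem: how large can a family of Artin-Schreier curves be if its Newton slopes are bounded from below? We answer this question for linear families, and we lower the leading coefficient in \eqref{sz} for arbitrary ones.

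Let $p$ be a prime and let $k=\overline{\mathbb F}_p$. Let $A_d$ be the $k$-span of the monomials $x^a$ with $1\leq a\leq d$ and $p\nmid a$. For $f\in A_d$ of degree $\geq2$, let $C_f$ be the smooth projective curve with equation $y^p-y=f(x)$ and let $\mu(f)$ be the first slope of its Newton polygon. Then $0<\mu(f)\leq1/2$, and $\mu(f)=1/2$ exactly when $C_f$ is supersingular. For the remaining $f\in A_d$ put $\mu(f)=\infty$.

The {\it $p$-weight\/} $w_p(a)$ of a positive integer $a$ is the sum of its digits in base $p$. The theorem of Moreno and Moreno \cite{MM} (see also \cite{B1}) implies that
\begin{equation}\label{mm}
\mu(f)\geq1/s\quad\text{if $w_p(a)\leq s$ for every exponent $a$ of $f$.}
\end{equation}
The polynomials in $A_d$ to which \eqref{mm} applies form a vector space of dimension
\[ N_s(d)=\#\{a\mid 1\leq a\leq d,\ p\nmid a,\ w_p(a)\leq s\}\sim\frac{(\log_pd)^{s-1}}{(s-1)!}. \]
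For $p=s=2$ one recovers the curves \eqref{gv}. The condition in \eqref{mm} is not necessary. For instance, $\mu(x^a)=1/2$ for every divisor $a>1$ of a number $p^n+1$, whatever its $p$-weight. Our first result is that \eqref{mm} nevertheless gives a linear system of the largest possible dimension. If $V\subseteq A_d$ is an affine subspace, $s\geq2$ is an integer, and $d$ is large in terms of $p$ and $s$, then
\begin{equation}\label{intro1}
\text{$\mu(f)\geq1/s$ for all $f\in V$}\quad\text{implies}\quad\dim V\leq N_s(d).
\end{equation}
For any $\lambda\in(0,1/2]$, the largest dimension of an affine subspace on which $\mu\geq\lambda$ has the exact order of magnitude $(\log d)^{\lfloor1/\lambda\rfloor-1}$ (Theorem \ref{linear}).

Our second result needs no linearity. For each $\lambda\in(0,1/2]$, the set of all $f\in A_d$ with $\mu(f)\geq\lambda$ has codimension at least $\lfloor d/N\rfloor$, where $N$ is an explicit integer depending only on $p$ and $\lambda$ (Theorem \ref{codim}). For $p=2$ and $\lambda=1/2$ one can take $N=7$, which gives
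\begin{equation}\label{intro2}
\dim\mathcal{HS}_g\leq g-1-\bigg\lfloor\frac{2g+1}{7}\bigg\rfloor\leq\frac{5g-2}{7}.
\end{equation}
This falls short of determining $\dim\mathcal{HS}_g$. Statement \eqref{intro1} suggests that this dimension is $O(\log g)$, but we cannot show that it is $o(g)$.

Earlier work has mostly dealt with the generic first slope for a given set of exponents. Starting from the method of Ax \cite{A}, Moreno, Shum, Castro, and Kumar \cite{MSCK} expressed the generic valuation of an exponential sum as a minimal $p$-weight, and Adolphson and Sperber \cite{AS} computed the corresponding Hasse invariant. Blache \cite{B1} identified the generic first slope with the $p$-density of the set of exponents. Hasse polynomials for the first vertex, and conditions on the exponents that determine the first slope, are given in \cite{SZ1,B2,B3,MZ}. These results describe the generic first slope and the locus where it is attained. We know of no earlier bound of the form $\dim\mathcal{HS}_g\leq(1-c)g$ with $c>0$. As far as we know, \eqref{intro1} is new even when $V$ is spanned by monomials.

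Both proofs allow the degree of $f$, hence the genus, to drop. We show in Section~2 that the condition $\mu(f)\geq\lambda$ is still closed. In Section~3 we intersect this closed set with a family of covers of one fixed curve and obtain \eqref{intro2}. In Section~4 we degenerate an arbitrary linear system to a monomial one whose set of exponents is stable under lowering digits. For such a set, a lower bound on the slopes becomes a lower bound on the number of tiles in certain tilings of a cyclic group. We construct economical tilings in Section~5 and deduce \eqref{intro1} in Section~6.

\section{Specialization of the first slope}

Write $f\sim f'$ if $f-f'=h^p-h$ for some $h\in k[x]$. Every $f\in k[x]$ is equivalent to a unique polynomial $f^\flat$ whose exponents are positive and prime to $p$. Explicitly,
\begin{equation}\label{flat}
\bigg(\sum_ic_ix^i\bigg)^{\!\flat}=\sum_{p\nmid a}\bigg(\sum_{j\geq0}c_{ap^j}^{1/p^j}\bigg)x^a.
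\end{equation}
We set $\mu(f)=\mu(f^\flat)$. If $f^\flat$ has degree $e\geq1$, the equation $y^p-y=f(x)$ defines an irreducible curve. Its smooth projective model $C_f\cong C_{f^\flat}$ has genus $(p-1)(e-1)/2$, and it has $p$-rank $0$ by the Deuring-Shafarevich formula. If $f^\flat=0$, the equation defines a union of $p$ affine lines.

\begin{lemma}\label{cover}
If $f,h\in k[x]$ and $h$ is nonconstant, then $\mu(f\circ h)\leq\mu(f)$. Equality holds if $\deg h=1$.
\end{lemma}

\begin{proof}
We may assume $\mu(f)<\infty$, so that $C_f$ has positive genus. The map $(x,y)\mapsto(h(x),y)$ from the curve $y^p-y=f(h(x))$ to the curve $y^p-y=f(x)$ is finite, so its source contains no affine line. Thus $(f\circ h)^\flat\neq0$ and there is a nonconstant map $C_{f\circ h}\to C_f$. The Jacobian of $C_f$ is then an isogeny factor of that of $C_{f\circ h}$, which gives the inequality. If $\deg h=1$, apply it also to the inverse of $h$.
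\end{proof}

From here on $\lambda$ denotes a real number with $0<\lambda\leq1/2$. Let $P_d$ be the span of $x,x^2,\dots,x^d$ and put
\[ X_\lambda(d)=\{f\in P_d\mid\mu(f)\geq\lambda\}. \]

\begin{proposition}\label{closed}
The set $X_\lambda(d)$ is Zariski closed in $P_d$.
\end{proposition}

\begin{proof}
By \eqref{flat}, the map $f\mapsto f^\flat$ becomes a morphism after composition with a power of Frobenius, so it is continuous. It therefore suffices to show that $X=X_\lambda(d)\cap A_d$ is closed. Over the set of elements of $A_d$ of a given degree the curves $C_f$ form a smooth projective family. Grothendieck's specialization theorem \cite[Theorem~2.3.1]{K} then shows that $X$ is constructible.

Let $f_0$ lie in the closure of $X$. We must show that $\mu(f_0)\geq\lambda$, and we may assume that $\deg f_0\geq2$. Since $X$ is constructible, there is a morphism from a smooth connected curve to $A_d$ that sends one point to $f_0$ and all other points into $X$. Completing at that point gives a complete discrete valuation ring $R$, with residue field $k$ and fraction field $K$, and a polynomial $f\in R[x]$ reducing to $f_0$. The curve $C_f$ over $K$ has positive genus and $p$-rank $0$. Its Newton polygon is that of all but finitely many closed fibers, so its slopes are $\geq\lambda$.

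After a finite extension of $K$ we may assume that the minimal regular model ${\mathcal C}$ of $C_f$ over $R$ is semistable. (See \cite[Chapters~9 and~10]{L} for the facts on models used here.) The affine $R$-scheme $y^p-y=f(x)$ is smooth, and its special fiber is irreducible and birational to $C_{f_0}$. It is an open subscheme of a regular proper model of $C_f$, and ${\mathcal C}$ is obtained from that model by contracting rational curves. Since $C_{f_0}$ has positive genus, it is the normalization of a component of the special fiber of ${\mathcal C}$.

The group scheme ${\mathcal J}={\rm Pic}^0({\mathcal C}/R)$ is semi-abelian. Its special fiber is an extension, by a torus, of the product of the Jacobians of the normalized components \cite[Chapter~9]{BLR}. A nontrivial torus would contain a multiplicative subgroup of order $p$. Since $R$ is complete, this subgroup would lift to ${\mathcal J}[p]$, which is impossible because the generic fiber has $p$-rank $0$. Thus ${\mathcal J}$ is an abelian scheme. By the specialization theorem the slopes of its special fiber are $\geq\lambda$, and they include the slopes of $C_{f_0}$.
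\end{proof}

In particular, if $\mu\geq\lambda$ on a dense subset of a linear system, then $\mu\geq\lambda$ on the whole system.

\section{Codimension of the slope strata}

In this section we prove the following estimate.

\begin{theorem}\label{codim}
Suppose there exists $\varphi\in P_N$ with $\mu(\varphi)<\lambda$. Then $X_\lambda(d)\cap A_d$ has codimension at least $\lfloor d/N\rfloor$ in $A_d$. One may take $N=p^r-1$ for any integer $r$ with $r(p-1)>1/\lambda$.
\end{theorem}

\begin{proof}
Put $n=\lfloor d/N\rfloor$ and let $Z$ be an irreducible component of the closed set $X_\lambda(d)$. By Lemma \ref{cover}, the substitutions $x\mapsto tx$, $t\in k^\times$, preserve $X_\lambda(d)$. They form a connected group, so they preserve $Z$. Letting $t$ tend to $0$ shows that $0\in Z$. Consider
\[ Y=\{(h,f)\in P_n\times Z\mid\varphi\circ h=f\}. \]
This set contains $(0,0)$ and is cut out of the irreducible variety $P_n\times Z$ by $d$ equations, so
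\[ \dim Y\geq n+\dim Z-d. \]
A nonzero $h\in P_n$ is nonconstant, so Lemma \ref{cover} gives $\mu(\varphi\circ h)<\lambda$. Therefore $Y=\{(0,0)\}$, and $\dim X_\lambda(d)\leq d-n$.

The morphism $A_d\times P_{\lfloor d/p\rfloor}\to P_d$ defined by $(f,h)\mapsto f+h^p-h$ is bijective. The inverse image of $X_\lambda(d)$ is $(X_\lambda(d)\cap A_d)\times P_{\lfloor d/p\rfloor}$. Hence the codimension of $X_\lambda(d)\cap A_d$ in $A_d$ equals that of $X_\lambda(d)$ in $P_d$, which proves the first assertion.

Now let $N=p^r-1$ with $r(p-1)>1/\lambda$. The Frobenius eigenvalues of $y^p-y=x^N$ over ${\mathbb F}_{p^r}$ are, up to sign, the Gauss sums of the nontrivial characters of that field. By Stickelberger's theorem one of them has ${\rm ord}_p$ equal to $1/(p-1)$. Thus $\mu(x^N)\leq1/(r(p-1))<\lambda$.
\end{proof}

\begin{corollary}\label{moduli}
Let $d\geq2$ be prime to $p$ and let $N$ be as in Theorem {\rm\ref{codim}}. The curves $C_f$ with $f\in A_d$, $\deg f=d$, and $\mu(f)\geq\lambda$ form a subset of dimension at most
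\[ d-\lfloor d/p\rfloor-\lfloor d/N\rfloor-2 \]
in the moduli space of curves of genus $(p-1)(d-1)/2$.
\end{corollary}

\begin{proof}
These polynomials form a locally closed set of dimension at most $d-\lfloor d/p\rfloor-\lfloor d/N\rfloor$. The fiber through $f$ of its map to the moduli space contains the polynomials $f(\alpha x+\beta)^\flat$ for $\alpha\in k^\times$ and $\beta\in k$. A substitution $x\mapsto\alpha x+\beta$ that preserves the equivalence class of $f$ lifts to an automorphism of $C_f$ fixing the point at infinity. There are only finitely many such automorphisms, since the genus is positive. Each fiber thus has dimension $\geq2$ at each of its points.
\end{proof}

{\bf Example 1:} Take $p=2$, $\lambda=1/2$, and $d=2g+1$. Then $r=3$ is allowed, so $N=7$. A supersingular hyperelliptic curve of genus $g$ has $2$-rank $0$, so it is isomorphic to $C_f$ for some $f\in A_d$ of degree $d$ \cite[Proposition~4.1]{SZ1}. Corollary~\ref{moduli} now gives \eqref{intro2}. For $g=1,2,4$ the bounds are $0,1,2$, and these are the true dimensions \cite[Theorem~1]{SZ2}. For supersingular curves in odd characteristic one may take $N=8$ if $p=3$ and $N=p-1$ if $p\geq5$.

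\section{Reduction to monomials}

Write $b\preceq a$ if each base $p$ digit of $b$ is at most the corresponding digit of $a$. By Lucas' theorem this is equivalent to $\binom ab\not\equiv0\pmod p$. We call a set $E$ of positive integers prime to $p$ {\it hereditary\/} if, whenever $a\in E$ and $0<b\preceq a$, the prime-to-$p$ part of $b$ belongs to $E$. Let $\langle E\rangle$ denote the $k$-span of $\{x^a\mid a\in E\}$.

We shall use the order sequence of a finite-dimensional subspace $W\subseteq k[x]$ containing the constants. Let $D^{(i)}$ be the $i$-th Hasse derivative, defined by $w(x+z)=\sum_i(D^{(i)}w)(x)z^i$. Regard $D^{(i)}$ as an element of the $k(x)$-vector space ${\rm Hom}_k(W,k(x))$. An integer $\varepsilon\geq0$ is an {\it order\/} of $W$ if $D^{(\varepsilon)}$ is not in the span of the $D^{(i)}$ with $i<\varepsilon$. The following two facts are proved by St\"ohr and Voloch in \cite[Section~1]{SV}, the second being their Corollary~1.9.
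\begin{enumerate}
\item[(i)] There are exactly $\dim W$ orders. For all but finitely many $c\in k$, they are the orders of vanishing at $c$ of the nonzero elements of $W$.
\item[(ii)] If $\varepsilon$ is an order and $\varepsilon'\preceq\varepsilon$, then $\varepsilon'$ is an order.
\end{enumerate}

\begin{proposition}\label{compress}
Let $V\subseteq A_d$ be a vector subspace and let $F\in k[x]$. Suppose that $\mu(F+v)\geq\lambda$ for all $v\in V$. Then there is a hereditary set $E\subseteq\{1,\dots,d\}$ such that $|E|\geq\dim V$ and $\mu(f)\geq\lambda$ for all $f\in\langle E\rangle$.
\end{proposition}

\begin{proof}
Let $m=\dim V$, which we may assume is positive. Since $k$ is perfect, $V^{p^i}=\{v^{p^i}\mid v\in V\}$ is a vector space of dimension $m$. For a positive integer $J$ put
\[ W=k+V+V^p+\dots+V^{p^J}. \]
The exponents occurring in $V^{p^i}$ are exactly divisible by $p^i$. The sum is therefore direct, and $W$ has $(J+1)m$ positive orders. Every element of $W$ is equivalent to an element of $V$, so
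\begin{equation}\label{FW}
\mu(F+w)\geq\lambda\quad\text{for all $w\in W$.}
\end{equation}
Let $E$ be the set of prime-to-$p$ parts of the positive orders of $W$. It is hereditary by~(ii).

Let $\varepsilon=p^ja$ be an order, with $p\nmid a$. For $v\in V$ one has
\[ D^{(\varepsilon)}(v^{p^i})=\begin{cases}(D^{(\varepsilon/p^i)}v)^{p^i}&\text{if $i\leq j$,}\\0&\text{if $i>j$.}\end{cases} \]
Since $D^{(\varepsilon)}$ is not zero on $W$, there is an $i\leq\min\{j,J\}$ with $\varepsilon/p^i\leq d$. It follows that $a\leq d$ and $j\leq J+\log_pd$. Thus $E\subseteq\{1,\dots,d\}$, and each element of $E$ comes from at most $J+1+\log_pd$ orders. Hence
\[ |E|\geq\frac{(J+1)m}{J+1+\log_pd}. \]
We fix $J$ so large that the right-hand side exceeds $m-1$. Then $|E|\geq m$.

It remains to bound the slopes on $\langle E\rangle$. Choose $c$ as in (i). For each $a\in E$ choose an order $\varepsilon(a)=p^{j(a)}a$ and an element $w_a\in W$ with
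\[ w_a(c+x)\equiv x^{\varepsilon(a)}\pmod{x^{\varepsilon(a)+1}}. \]
Given $f=\sum_{a\in E}b_ax^a$, define for $t\in k^\times$
\[ f_t(x)=F(c+tx)-F(c)+\sum_{a\in E}b_a^{p^{j(a)}}t^{-\varepsilon(a)}w_a(c+tx). \]
By \eqref{FW} and Lemma \ref{cover} we have $\mu(f_t)\geq\lambda$. The $f_t$ have bounded degree and no constant term, and their coefficients are polynomials in $t$. Setting $t=0$ gives
\[ f_0=\sum_{a\in E}(b_ax^a)^{p^{j(a)}}\sim f. \]
Proposition \ref{closed} now implies that $\mu(f)\geq\lambda$.
\end{proof}

{\bf Example 2:} Let $p=2$ and let $V$ be the span of $x,x^3,x^{11}$. By \cite[Theorem~1]{SZ2} one has $\mu\geq1/2$ on $V$, although $w_2(11)=3$. The orders of $k+V$ are $0,1,2,8$, so taking $J=0$ would give only $E=\{1\}$. This is the reason for including the spaces $V^{p^i}$. For large $J$ one obtains a hereditary subset of $\{1,3,5,7,9,11\}$ with at least three elements.

\section{Digit tilings}

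We begin by translating the condition on slopes into a condition on digits. The next statement follows from the sharpness of the minimal $p$-weight estimate for exponential sums (\cite{MSCK}, \cite[Theorem~7.9]{AS}; see also \cite{B1}). We give a short proof by polarization, in the manner of Ward \cite{W}.

\begin{lemma}\label{digits}
Let $E$ be a finite set of positive integers prime to $p$ such that $\mu\geq\lambda$ on $\langle E\rangle$. Let $n,r\geq1$, let $a_1,\dots,a_r\in E$, and let $0\leq j_1,\dots,j_r<n$. If
\[ \sum_{i=1}^rp^{j_i}a_i\equiv0\pmod{p^n-1}, \]
then $r\geq\lambda(p-1)n$.
\end{lemma}

\begin{proof}
Put $q=p^n$, let ${\rm Tr}$ be the trace from ${\mathbb F}_q$ to ${\mathbb F}_p$, and let $\zeta$ be a primitive $p$-th root of unity. For $f\in\langle E\rangle$ with coefficients in ${\mathbb F}_q$, put $S(f)=\sum_{x\in{\mathbb F}_q}\zeta^{{\rm Tr}\,f(x)}$. If $\deg f\geq2$, then $-S(f)$ is a sum of Frobenius eigenvalues of $C_f$. Otherwise $S(f)$ is $0$ or $q$. In all cases ${\rm ord}_p\,S(f)\geq\lambda n$.

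For $t_1,\dots,t_r\in{\mathbb F}_q$, the expression
\[ \sum_{x\in{\mathbb F}_q}\prod_{i=1}^r\big(\zeta^{{\rm Tr}(t_ix^{a_i})}-1\big) \]
is an alternating sum of such $S(f)$, so it too has ${\rm ord}_p\geq\lambda n$. Suppose that $r<\lambda(p-1)n$. Dividing by $(\zeta-1)^r$ and reducing modulo $\zeta-1$ gives
\[ \sum_{x\in{\mathbb F}_q}\prod_{i=1}^r{\rm Tr}(t_ix^{a_i})=0\quad\text{for all $t_1,\dots,t_r\in{\mathbb F}_q$.} \]
The left-hand side is a polynomial of degree $<q$ in each $t_i$, so all its coefficients vanish. But the coefficient of $\prod_it_i^{p^{j_i}}$ is $\sum_xx^{\sum_ip^{j_i}a_i}=-1$.
\end{proof}

{\bf Example 2 (cont.):} The relations $7=2^3-1$ and $9+2\cdot11=2^5-1$ show that the set $E$ contains neither $7$ nor both of $9$ and $11$. Since $9\preceq11$, it follows that $E\subseteq\{1,3,5,9\}$. The degeneration has replaced $V$ by a system of the type \eqref{mm}.

\medskip

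For the rest of this section, $E\subseteq\{1,\dots,d\}$ is a nonempty hereditary set with $\mu\geq\lambda$ on $\langle E\rangle$. We put
\[ n=\lfloor\log_pd\rfloor+1,\qquad G={\mathbb Z}/n{\mathbb Z}. \]
Each $a\in E$ defines a function $\tau_a:G\to\{0,\dots,p-1\}$ by $a=\sum_{i=0}^{n-1}\tau_a(i)p^i$. A {\it tile\/} is a translate of one of the $\tau_a$, and its {\it size\/} is the sum of its values. (Tilings by binary expansions were used in \cite{SZ2} to treat small genera.) We identify subsets of $G$ with their characteristic functions.

Because $E$ is hereditary, every nonzero function $G\to{\mathbb Z}_{\geq0}$ that is bounded above by a tile is itself a tile. In particular, every one-point set is a tile. If some tiles add up to the constant function $p-1$, the corresponding integers $p^ja$ add up to $0$ modulo $p^n-1$. Lemma \ref{digits} thus gives:
\begin{equation}\label{count}
\text{if the constant function $p-1$ is a sum of $r$ tiles, then $r\geq\lambda(p-1)n$.}
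\end{equation}

Let $s\geq2$ be an integer. For $D\subseteq G$ with $0\in D=-D$, call a subset of $G$ {\it $D$-separated\/} if no difference of two distinct elements lies in $D$. We say that $E$ is {\it $(s,M)$-rich\/} if for every such $D$ with $|D|\leq M$ there is a $D$-separated set of $s$ elements that is a tile.

\begin{lemma}\label{rich}
If $|E|>p^{(s-1)M}n^{s-2}$, then $E$ is $(s,M)$-rich.
\end{lemma}

\begin{proof}
Suppose the condition fails for $D$, and let $a\in E$. Since $p\nmid a$, the support of $\tau_a$ contains $0$. Let $I$ be a maximal $D$-separated subset of this support that contains $0$. Every nonempty subset of $I$ is a tile, so $|I|\leq s-1$. By maximality the support of $\tau_a$ lies in $I+D$. There are at most $n^{s-2}$ possibilities for $I$, and for each of them at most $p^{(s-1)M}$ possibilities for $\tau_a$.
\end{proof}

We now show that a rich set yields almost perfect packings. Tiles are placed at random in a bounded number of rounds, as in R\"odl's method \cite{R}. Each round uses a new shape, chosen so that it is insensitive to the correlations created in earlier rounds.

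Let $B\subseteq G$ be nonempty. A random subset $R$ of $G$ is called {\it $B$-local\/} if there are independent, identically distributed random variables $(\xi_x)_{x\in G}$ with finitely many values, and a set $\Omega$, such that
\[ x\in R\quad\text{if and only if}\quad(\xi_{x+b})_{b\in B}\in\Omega. \]
The probability $\rho(R)$ that $x\in R$ is then independent of $x$. Moreover, the events $x\in R$ are mutually independent as $x$ runs over a $(B-B)$-separated set, because the sets $x+B$ are then disjoint.

\begin{lemma}\label{pack}
Given $s\geq2$, $b\geq1$, and $\eta>0$, there is an integer $M=M(s,b,\eta)$ with the following property. Suppose that $E$ is $(s,M)$-rich and that $R$ is $B$-local with $|B|\leq b$. Then there is a random collection of disjoint $s$-element subsets of $R$, all of them tiles, such that the expected number of points of $R$ left uncovered is at most $\eta n$.
\end{lemma}

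\begin{proof}
We first describe one round, assuming $M\geq|B|^2$. Choose a $(B-B)$-separated set $P$ of $s$ elements that is a tile. Mark the points of $G$ with probability $s^{-2}$, independently of one another and of the $\xi_x$. Call $x$ {\it selected\/} if $x$ is marked, no other point of $x+P-P$ is marked, and $x+P\subseteq R$. The sets $x+P$ with $x$ selected are disjoint. The probability that a given $x$ is selected is at least
\[ s^{-2}(1-s^{-2})^{s(s-1)}\rho(R)^s\geq s^{-3}\rho(R)^s. \]
Let $R'$ be obtained from $R$ by removing the sets $x+P$ with $x$ selected. Then
\begin{equation}\label{drop}
\rho(R')\leq\rho(R)-s^{-2}\rho(R)^s.
\end{equation}
After adjoining the mark at $x$ to the variable $\xi_x$, the set $R'$ is $B'$-local, where
\[ B'=(B+P-P)\cup(P-P-P),\qquad|B'|\leq s^2|B|+s^3. \]

We repeat this construction as long as the remaining set has $\rho>\eta$. By \eqref{drop} the number of rounds is at most $\lceil s^2\eta^{-s}\rceil$. The sizes of all the sets $B,B',\dots$ that occur are therefore bounded in terms of $s$, $b$, and $\eta$. We take $M$ to be the square of such a bound.
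\end{proof}

\begin{proposition}\label{small}
Let $s\geq2$. Suppose either that $\lambda>1/s$, or that $\lambda=1/s$ and $E$ contains an element of $p$-weight $>s$. Then $|E|\leq Cn^{s-2}$, where $C$ depends only on $p$, $s$, and $\lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{rich} it is enough to find $M$, depending only on $p$, $s$, and $\lambda$, such that $E$ is not $(s,M)$-rich.

Suppose first that $\lambda>1/s$. Choose $0<\eta<\lambda-1/s$ and put $M=M(s,1,\eta)$. If $E$ is $(s,M)$-rich, apply Lemma \ref{pack} to $R=G$ and cover the remaining points by one-point tiles. For some outcome this partitions $G$ into at most $n/s+\eta n<\lambda n$ tiles. Taking each of them $p-1$ times contradicts \eqref{count}.

In the second case there is a tile $\tau$ of size exactly $s+1$. Let $T$ be its support. Mark the points of $G$ independently with probability $(s+1)^{-2}$, and select $x$ if it is the only marked point of $x+T-T$. As in the proof of Lemma \ref{pack}, a given point is selected with probability
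\[ \gamma\geq(s+1)^{-3}. \]
Let $u$ be the sum of the translates of $\tau$ by the selected points. These translates have disjoint supports, so $0\leq u\leq p-1$. For $i=1,\dots,p-1$ put $R_i=\{x\in G\mid u(x)<i\}$. Each $R_i$ is $(T-T-T)$-local, and as functions on $G$,
\begin{equation}\label{layers}
u+R_1+\dots+R_{p-1}=p-1.
\end{equation}
In particular, the expected value of $\sum_i|R_i|$ is $(p-1)n-(s+1)\gamma n$.

Choose $0<\eta<1/((p-1)s(s+1)^3)$ and put $M=M(s,(s+1)^3,\eta)$. If $E$ is $(s,M)$-rich, apply Lemma \ref{pack} to each $R_i$ and cover its remaining points by one-point tiles. By \eqref{layers} this expresses $p-1$ as a sum of tiles. The expected number of tiles is at most
\[ \gamma n+\frac{(p-1)n-(s+1)\gamma n}{s}+(p-1)\eta n=\frac{(p-1)n}{s}-\frac{\gamma n}{s}+(p-1)\eta n. \]
This is less than $(p-1)n/s$, so some outcome again contradicts \eqref{count}.
\end{proof}

\section{Linear systems}

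Let $L_\lambda(d)$ be the largest dimension of a vector subspace $V\subseteq A_d$ for which there exists $F\in k[x]$ with $\mu(F+v)\geq\lambda$ for all $v\in V$. There is no restriction on the degree of $F$. By Proposition \ref{compress}, $L_\lambda(d)$ is the largest cardinality of a hereditary set $E\subseteq\{1,\dots,d\}$ with $\mu\geq\lambda$ on $\langle E\rangle$.

Put $s=\lfloor1/\lambda\rfloor$ and let $n=\lfloor\log_pd\rfloor+1$ as before. For $n\geq2$, the integers less than $p^{n-1}$ that are sums of $s$ distinct powers of $p$, one of them $p^0$, are counted by $N_s(d)$. So \eqref{mm} gives
\begin{equation}\label{lower}
L_\lambda(d)\geq N_s(d)\geq\binom{n-2}{s-1}.
\end{equation}
On the other hand $\lambda>1/(s+1)$. Proposition \ref{small}, with $s+1$ in place of $s$, therefore gives $L_\lambda(d)\leq Cn^{s-1}$.

Now suppose that $\lambda=1/s$ and that $E$ is as above, with $|E|=L_\lambda(d)$. If $E$ contained an element of $p$-weight $>s$, Proposition \ref{small} would give $L_\lambda(d)\leq Cn^{s-2}$. For large $d$ this contradicts \eqref{lower}. So every element of $E$ has $p$-weight $\leq s$, and $|E|\leq N_s(d)$. We have proved the following theorem.

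\begin{theorem}\label{linear}
Let $0<\lambda\leq1/2$ and $s=\lfloor1/\lambda\rfloor$. There are positive constants $c_1,c_2,d_0$, depending only on $p$ and $\lambda$, such that for $d\geq d_0$
\[ c_1(\log d)^{s-1}\leq L_\lambda(d)\leq c_2(\log d)^{s-1}. \]
If $\lambda=1/s$, then
\[ L_{1/s}(d)=N_s(d)\quad\text{for $d\geq d_0$.} \]
\end{theorem}

In the terminology of \cite{B1}, the theorem implies that for large $d$ a set of integers prime to $p$ in $\{1,\dots,d\}$ with $p$-density $\geq1/s$ has at most $N_s(d)$ elements.

\medskip

{\bf Example 1 (cont.):} For $p=2$ and $d=2g+1$ we have $N_2(d)=\lfloor\log_2g\rfloor+2$. Thus for large $g$ a linear system of supersingular curves $y^2-y=f(x)$, $f\in A_{2g+1}$, has dimension at most $\lfloor\log_2g\rfloor+2$. The bound is attained by the curves \eqref{gv}, with $x^2$ replaced by the equivalent monomial $x$.

\medskip

The constants in Theorem \ref{linear} depend on $\lambda$. At the cost of a logarithmic factor one has an estimate that is uniform in all the parameters. It uses the standard bound for coverings by translates of a finite set (compare Newman \cite{N}).

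\begin{theorem}\label{uniform}
Let $K,d\geq1$ and put $t=\lceil(K+1)/(p-1)\rceil$. If $L_\lambda(d)>N_K(d)$, then
\[ \lambda\leq\frac{1+\log t}{t}. \]
\end{theorem}

\begin{proof}
Let $E$ be as above, with $|E|=L_\lambda(d)$. It contains an element of $p$-weight $\geq K+1$, which has at least $t$ nonzero digits. Hence some set $T\subseteq G$ of $t$ elements is a tile. Choose each of the translates $x+T$, $x\in G$, independently with probability $\theta=(\log t)/t$. The expected number of uncovered points is $(1-\theta)^tn\leq n/t$. Cover these by one-point tiles, and shrink or discard the chosen translates until they are disjoint. For some outcome this partitions $G$ into at most $\theta n+n/t$ tiles. Take each of them $p-1$ times and apply \eqref{count}.
\end{proof}

{\bf Remark:} Fix $\epsilon>0$. Since $N_K(d)\leq\binom{n+K}{K}$, there is a constant $c>0$ such that $N_K(d)<d^\epsilon$ for $K=\lfloor cn\rfloor$ and large $d$. By Theorem \ref{uniform} and Proposition \ref{closed}, the generic member of any affine subspace of $A_d$ of dimension $\geq d^\epsilon$ has first slope $O(\log\log d/\log d)$. This is best possible up to the factor $\log\log d$, because \eqref{mm} gives $\mu(f)\geq1/((p-1)n)$ for every $f\in A_d$.

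\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson and S. Sperber, \emph{Hasse invariants and mod $p$ solutions of $A$-hypergeometric systems}, arXiv preprint, September 2012.

\bibitem{A} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. {\bf 86} (1964), 255--261.

\bibitem{B1} R. Blache, \emph{$p$-density, exponential sums and Artin-Schreier curves}, arXiv:0812.3382.

\bibitem{B2} R. Blache, \emph{First vertices for generic Newton polygons, and $p$-cyclic coverings of the projective line}, arXiv:0912.2051.

\bibitem{B3} R. Blache, \emph{Valuations of exponential sums and Artin-Schreier curves}, arXiv:1502.00969.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, and M. Raynaud, \emph{N\'eron Models}, Springer-Verlag, Berlin, 1990.

\bibitem{GV} G. van der Geer and M. van der Vlugt, \emph{Reed-Muller codes and supersingular curves. I}, Compositio Math. {\bf 84} (1992), 333--367.

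\bibitem{K} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque {\bf 63} (1979), 113--163.

\bibitem{L} Q. Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford University Press, Oxford, 2002.

\bibitem{MZ} R. Moore and H. J. Zhu, \emph{Construction of curves with a controlled first slope using $p$-symmetric numbers}, arXiv:2411.01832.

\bibitem{MM} O. Moreno and C. J. Moreno, \emph{Improvements of the Chevalley-Warning and the Ax-Katz theorems}, Amer. J. Math. {\bf 117} (1995), 241--244.

\bibitem{MSCK} O. Moreno, K. W. Shum, F. N. Castro, and P. V. Kumar, \emph{Tight bounds for Chevalley-Warning-Ax-Katz type estimates, with improved applications}, Proc. London Math. Soc. (3) {\bf 88} (2004), 545--564.

\bibitem{N} D. J. Newman, \emph{Complements of finite sets of integers}, Michigan Math. J. {\bf 14} (1967), 481--486.

\bibitem{R} V. R\"odl, \emph{On a packing and covering problem}, European J. Combin. {\bf 6} (1985), 69--78.

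\bibitem{SZ1} J. Scholten and H. J. Zhu, \emph{Hyperelliptic curves in characteristic $2$}, Int. Math. Res. Not. (2002), no.~17, 905--917.

\bibitem{SZ2} J. Scholten and H. J. Zhu, \emph{Families of supersingular curves in characteristic $2$}, Math. Res. Lett. {\bf 9} (2002), 639--650.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) {\bf 52} (1986), 1--19.

\bibitem{W} H. N. Ward, \emph{Weight polarization and divisibility}, Discrete Math. {\bf 83} (1990), 315--326.

\end{thebibliography}

\end{document}
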